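\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}[section]

\title{\bf Sharp Enumeration Results for Foldings and\\ Unfoldings between Polygons and Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the combinatorially distinct ways to fold a polygon to a convex polyhedron (a \emph{polytope}), and to unfold a polytope to a polygon. Demaine, Demaine, Lubiw, and O'Rourke proved that an $n$-gon has $O(n^{2\lambda-2})$ gluing trees with $\lambda$ leaves. We show that the maximum is $\Theta(n^3)$ for $\lambda=3$, and is $n^{\lambda-1}$ up to logarithmic factors for every fixed $\lambda\ge4$. We also obtain tight bounds of $\Theta(n^3)$ for convex polygons and $\Theta(n^2)$ for gluings with four fold points.

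For unfoldings our answers are exact. For each $n\ge5$, a single $n$-vertex polytope realizes every conceivable cut tree. Of these trees, $(n+1)(n-2)!$ unfold it to a convex polygon, and no polytope has more. This proves, in a strong form, the conjecture that a polytope can have exponentially many convex unfoldings.
\end{abstract}

\section{Introduction}

Gluing the boundary of a simple polygon to itself can produce the surface of a polytope, and cutting a polytope along a tree can flatten it to a simple polygon. Demaine, Demaine, Lubiw, and O'Rourke~\cite{DDLO00,DDLO02} attached a labeled tree to each operation, the \emph{gluing tree} and the \emph{cut tree}, and began the enumeration of these trees. We keep their conventions: cuts may cross faces, gluings need not match whole edges, and a doubly covered convex polygon counts as a polytope.

Their main upper bound is $O(n^{2\lambda-2})$ for gluing trees with $\lambda$ leaves. The total over all $\lambda$ is known to be $2^{\Theta(n)}$ in the worst case, and polynomial for polygons of bounded sharpness~\cite{D10}; see also~\cite[Ch.~25]{DO07}. The following questions from their work appear to have remained open.
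\begin{enumerate}
\item How many gluing trees with $\lambda$ leaves can a polygon have?
\item Is the number of gluing trees of a convex polygon quadratic or cubic?
\item How many cut trees can a polytope have?
\item How many of them can lead to convex polygons?
\end{enumerate}
Table~\ref{tab} gives our answers. Its third and last rows prove two conjectures of~\cite{DDLO00}. In the second row we determine the exponent of $n$, but a logarithmic gap remains.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
 & & \cite{DDLO00,DDLO02} & This paper\\ \hline\hline
Gluing & three leaves & $O(n^4)$ & $\Theta(n^3)$\\ \cline{2-4}
trees & $\lambda\ge4$ leaves & $O(n^{2\lambda-2})$ & $\Omega(n^{\lambda-1})$, $O(n^{\lambda-1}\log^{\lambda-2}n)$\\ \cline{2-4}
 & four fold points & $\Omega(n^2)$, $O(n^4)$ & $\Theta(n^2)$\\ \cline{2-4}
 & convex polygons & $\Omega(n^2)$, $O(n^3)$ & $\Theta(n^3)$\\ \hline
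Cut & all polygons & $2^{\Omega(n)}$, $2^{O(n^2)}$ & exactly $G_n=n^n2^{\Theta(n)}$\\ \cline{2-4}
trees & convex polygons & ? & exactly $(n+1)(n-2)!$\\ \hline
\end{tabular}
\caption{Worst-case counts for $n$ vertices and fixed $\lambda$. The number $G_n$ of Greg trees is defined in Section~\ref{cuttrees}.}
\label{tab}
\end{table}

We borrow several ideas. Removing one leaf at a time is the method of~\cite{DDLO00}, where each leaf costs a factor $n^2$; we reduce the cost to $n\log n$. Our use of reflections to produce periods follows the theory of palindromes, which Langerman and Winslow~\cite{LW} applied to half-turn tilings by polyominoes. Ghomi~\cite{G} showed that monotone cuts unfold without overlap on sufficiently stretched polytopes, and the same effect appears in Lemma~\ref{draw}. O'Rourke and V\^ilcu~\cite{OV} realize any given tree as a cut locus, on a polytope that depends on the tree. Here one polytope must serve for all trees.

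Section~\ref{defs} fixes the definitions. Sections~\ref{fold} and~\ref{unfold}, which are independent, treat foldings and unfoldings.

\section{Gluing Trees and Cut Trees}\label{defs}

\subsection{Gluing Trees}

A \emph{gluing} divides the boundary of a polygon into finitely many intervals and matches them isometrically in pairs, so as to form a sphere with angle at most $2\pi$ at each point. By Aleksandrov's theorem~\cite{A}, the result is the surface of a polytope. The boundary maps onto a tree. A point of degree $d$ in this tree has $d$ preimages, its \emph{corners}; it is a \emph{junction} if $d\ge3$. The \emph{gluing tree} has a node at each point that has degree other than $2$ or has a polygon vertex as a corner. A node is labeled by the vertices and open edges containing its corners. A leaf whose corner is interior to an edge is a \emph{fold point}.

We identify boundary points with arc-length coordinates. The \emph{turn} $\tau(u)\in(-\pi,\pi)$ is $\pi$ minus the interior angle at $u$. A point with corners $u_1,\dots,u_d$ has curvature
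\begin{equation}\label{curv}
\tau(u_1)+\dots+\tau(u_d)-(d-2)\pi\ \ge\ 0 .
\end{equation}
Hence a reflex vertex ($\tau<0$) can be glued only to convex vertices ($\tau>0$), and all but at most one corner of a junction are convex vertices. Call a vertex \emph{big} if $|\tau|\ge\pi/5$. Every junction has a big corner.

The \emph{branch} of a leaf is the path from it to the nearest junction. We identify the branch with the open interval $(a,b)$ that folds onto it. At least one of $a,b$ is a vertex. To \emph{prune} the branch, delete $(a,b)$ and merge $a$ and $b$ into a vertex of turn $\tau(a)+\tau(b)-\pi$, which we count as a vertex even if this turn is zero. The rest of the gluing keeps its curvatures and has one leaf fewer. The interval $(a,b)$ and the new gluing tree determine the old gluing tree.

A \emph{chain} is the boundary of a polygon with at most $n$ vertices, or the result of pruning such a boundary repeatedly. Gluings of chains are defined by~\eqref{curv}. Their total curvature is $2\pi+\sum\tau\le4\pi$, with equality only if nothing has been pruned.

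\subsection{Cut Trees}\label{cuttrees}

A polytope is unfolded by cutting along a tree of polygonal paths that contains all its vertices. Each leaf must be a vertex. The \emph{cut tree} is the abstract tree with a labeled node for each vertex and an unlabeled node for each other point of degree at least $3$.

Trees with $n$ labeled nodes and any number of unlabeled nodes of degree at least $3$ are called \emph{Greg trees}~\cite{F}. Their number $G_n$ is $32,396,6692$ for $n=4,5,6$, and grows as $\Theta\bigl(n^{n-2}(2\sqrt e-e)^{-n}\bigr)$~\cite{OEIS}.

\section{Counting Foldings: Gluing Trees}\label{fold}

\subsection{Lower Bounds}

\begin{theorem}\label{cubic}
Some convex polygon with at most $n$ vertices has $\Omega(n^3)$ gluing trees with three leaves.
\end{theorem}
\begin{proof}
Place points $u_1,\dots,u_k,w_1,\dots,w_k,t_1,\dots,t_k$ in this order on an open semicircle. Put the $t$'s so close together that the path $t_1\cdots t_k$ is shorter than every edge $w_jw_{j+1}$. Add the ends of the semicircle, and an apex $s$ on its axis so distant that the polygon is convex and the angle at $s$ is less than every $\tau(u_i)$.

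Fold the interval $(s,u_i)$ in half and prune it. The merged vertex is convex, so every reflection of the remaining chain is a gluing. Choose a generic reflection that takes $w_j$ into the edge $t_lt_{l+1}$. The resulting tree has three leaves, and its junction reveals $i$. It also reveals $j$ and $l$, since no other $w$ is glued to the path $t_1\cdots t_k$. This gives $k^2(k-1)$ trees.
\end{proof}

This matches the $O(n^3)$ bound on all gluing trees of a convex polygon in~\cite{DDLO00}. For more leaves we use the star polygon of that paper.

\begin{lemma}\label{star}
For fixed $\lambda\ge4$, some polygon with at most $n$ vertices has $\Omega(n^{\lambda-1})$ gluing trees with $\lambda$ leaves.
\end{lemma}
\begin{proof}
Take a symmetric star with unit edges, $k=\lfloor n/2\rfloor$ tips of angle $\alpha<2\pi/k$, and $k$ reflex vertices of angle $2\pi-2\pi/k-\alpha$. Choose $\lambda-2$ reflex vertices, no two adjacent to the same tip. Glue together the two edges at each of them, and prune. The remaining chain has unit edges and alternates between reflex vertices and angles at most $2\alpha$. Its reflections about edge midpoints exchange these two classes, so each is a gluing. We obtain $\Omega(k^{\lambda-2})\cdot(k-\lambda+2)$ distinct trees.
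\end{proof}

\subsection{Mirrors}

Fix a chain. Until Theorem~\ref{main}, all implied constants are absolute. Each statement also holds with left and right exchanged. For an interval $I=(a,b)$ put
\[
V(I)=\sum_{u\in I}|\tau(u)|,\qquad E(I)=\sum_{u\in I}|\tau(u)+\tau(a+b-u)| .
\]
Every branch has $E\le10\pi$: the terms other than the central one are curvatures, each counted twice.

Call $I$ a \emph{mirror} if its center $r$ satisfies $E(I)\le100|\tau(r)|$ and one of the following holds:
\begin{enumerate}
\item[(i)] $r$ is big;
\item[(ii)] $r$ is reflex, and $\tau(r+t)+\tau(r-t)\ge0$ whenever $t\ne0$ and $r+t\in I$.
\end{enumerate}

\begin{lemma}\label{scale}
Only $O(1)$ mirrors have a given left end and radius in a given range $[\rho,2\rho]$.
\end{lemma}
\begin{proof}
It suffices to treat the range $[\rho,1.4\rho]$, and the two kinds of mirror separately. Suppose there are $k$ centers, and write $\epsilon_r(t)=\tau(r+t)+\tau(r-t)$. For distinct centers $p,q,r$, expanding the right side shows that
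\begin{multline*}
2\tau(r)=\epsilon_p(r-p)+\epsilon_q(r-q)+\epsilon_r(2p-2q)\\
-\epsilon_p(2q-p-r)-\epsilon_q(2p-q-r).
\end{multline*}
All five arguments are less than $\rho$ in absolute value.

For kind (i), some term has absolute value at least $2\pi/25$, and each $|\epsilon|$ is this large at only $O(1)$ arguments. Fixing the term, its subscript, and its argument leaves at most $k$ triples. So $k(k-1)(k-2)=O(k^2)$.

For kind (ii), choose $r$ to maximize $m=|\tau(r)|$. The first three terms are nonnegative, so one of $\epsilon_p(2q-p-r)$ and $\epsilon_q(2p-q-r)$ is at least $m$. For each $p$, the first is this large for at most $100$ values of $q$, and symmetrically for the second. So $(k-1)(k-2)\le200(k-1)$.
\end{proof}

Thus we may \emph{thin} a family of mirrors with a common end: a constant fraction of them, ordered by length, have each at least four times as long as the previous one.

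\begin{lemma}\label{log}
Let $M>0$ and $W(I)=\sum_{u\in I}\min(|\tau(u)|,M)$. Only $O(\log n)$ mirrors have a given left end, a center with $|\tau|\le M$, and $W\ge M/100$. In particular, only $O(\log n)$ mirrors with a given left end have $V\ge\pi/5$.
\end{lemma}
\begin{proof}
Thin the family. Let $I\subset I'$ be consecutive members, and let $m$ be the value of $|\tau|$ at the center of $I'$. Since $I$ lies in the left half of $I'$, we have $W(I')\ge W(I)+m$. Reflecting $I$ in that center gives $W(I')\ge2W(I)-100m$. Together these yield $W(I')\ge\frac{102}{101}W(I)$, whereas $W\le nM$ always. For the last claim take $M=\pi$.
\end{proof}

The next lemma limits how far one end of a branch can slide.

\begin{lemma}\label{slide}
Let $\mu>0$, and let $x_0<\dots<x_k<y$ satisfy $V(x_0,x_k)=O(\mu)$ and $E(x_i,y)\le50\mu$ for all $i$. If $(x_k,y)$ contains $400$ vertices with $|\tau|\ge\mu$, then $k=O(1)$.
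\end{lemma}
\begin{proof}
Assume $k\ge2$ and put $t_i=x_i-x_0$. Composing the reflections of $(x_i,y)$ and $(x_0,y)$ gives
\begin{equation}\label{period}
\sum_{u\in(x_i,y)}|\tau(u)-\tau(u-t_i)|\le100\mu .
\end{equation}
So for each $i$, at most $200$ of the $400$ vertices $u$ have $|\tau(u-t_i)|<\mu/2$. Hence one of them has $|\tau(u-t_i)|\ge\mu/2$ for at least half of the indices $0\le i\le k-2$. With $t=t_{k-1}$, the interval $(u-t,u]$ therefore has $V\ge(k-1)\mu/4$.

On the other hand, repeated steps of $-t$ carry the points of $(u-t,u]$ along disjoint routes to distinct points of $(x_0,x_{k-1}]$. By~\eqref{period}, the interval $(u-t,u]$ has $V\le V(x_0,x_k)+100\mu=O(\mu)$.
\end{proof}

\begin{cor}\label{pairs}
If $x$ ranges over $O(n)$ points of an interval with $V=O(1)$, then only $O(n)$ intervals $(x,y)$ with $y$ big occur as branches.
\end{cor}
\begin{proof}
Among those containing $400$ big vertices, each $y$ has $O(1)$ partners $x$, by Lemma~\ref{slide} with $\mu=\pi/5$. Among the rest, each $x$ has $O(1)$ partners $y$.
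\end{proof}

\subsection{Upper Bound: Three Leaves}\label{three}

A path between two leaves is a \emph{convex belt} if pruning away the rest of the tree leaves a chain with no reflex vertex. A gluing without a convex belt still has none after pruning. We treat such gluings first.

\begin{lemma}\label{root}
Fix an interval $(a,b)$ and write $x'=a+b-x$. Consider gluings without a convex belt in which $(a,x)$ is glued to $(x',b)$, for some $x>a$, and both $(x,y)$ and $(y,x')$ are branches. Only $O(n\log n)$ pairs $x,y$ occur.
\end{lemma}
\begin{proof}
Call the glued path from $a$ to $x$ the \emph{stem}. One of $x,x'$ is a vertex, so $x$ takes $O(n)$ values. Let $x^*$ be the largest. For $a<u<x^*$, the numbers $\tau(u)+\tau(u')$ are curvatures in a single gluing. So they are nonnegative and sum to at most $4\pi$.

Therefore only $O(1)$ values of $x$ have $\tau(x)+\tau(x')\ge\pi/2$, and $x=x^*$ is one further value. Fix one of these. If $y$ is a vertex, it has at most $n$ positions. If not, then $\tau(x)+\tau(x')\ge\pi$, and $(x,x')$ contains a reflex vertex, since otherwise the two branches form a convex belt. Fix such a vertex. It is glued to a vertex or is a leaf, which again leaves $O(n)$ positions for $y$.

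For all other $x$ we have $\tau(y)>\pi/2$. Let $\rho=\min(x^*-x,\,y-x,\,x'-y)$. For $0<t<\rho$,
\begin{multline*}
\tau(y-t)+\tau(y+t)=[\tau(y-t)+\tau(x+t)]+[\tau(y+t)+\tau(x'-t)]\\
-[\tau(x+t)+\tau(x'-t)] .
\end{multline*}
Summed over $t$ in absolute value, the brackets contribute at most $10\pi$, $10\pi$, and $4\pi$. So $E(y-\rho,y+\rho)\le50\pi$. Let $z$ be the first vertex in $(y-\rho,y]$. Either $z=y$ or $(z,2y-z)$ is a mirror, so Lemma~\ref{log} allows only $O(n\log n)$ pairs $z,y$.

Such a pair determines $V(y-\rho,y)$, and hence $V(x,x+\rho)$ and $V(y,y+\rho)$ up to $O(1)$. According to which term attains the minimum $\rho$, we thus know $V(x,x^*)$, $V(x,y)$, or $V(y,x')$ up to $O(1)$. This confines $x$ or $x'$ to an interval with $V=O(1)$. The stem matches $V$ up to $4\pi$, so $x$ is confined in every case. If $(x,y)$ contains $400$ big vertices, Lemma~\ref{slide} now leaves $O(1)$ choices of $x$. The remaining pairs number $O(n)$, since each $x$ is in $O(1)$ of them.
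\end{proof}

\begin{lemma}\label{Y}
A chain has $O(n^2\log n)$ gluings with three leaves and no convex belt.
\end{lemma}
\begin{proof}
Suppose the chain has a reflex vertex $w$. If $w$ is a corner of the junction, the other two corners are vertices, giving $O(n^2)$ gluings. Otherwise $w$ lies on a branch and is glued to a vertex, possibly itself. This pair has at most $n$ choices. It cuts the chain into an interval folded in half (possibly empty) and an interval to which Lemma~\ref{root} applies.

Suppose there is no reflex vertex, so that there are $O(1)$ big vertices. A nonvertex corner at the junction would give a convex belt. So all three corners are vertices, one of them big, and there are $O(n^2)$ gluings.
\end{proof}

Now consider a convex belt. Call the maximal intervals removed by pruning its \emph{attachments}. By~\eqref{curv} and the definition of a convex belt, the ends of an attachment have turns summing to at least $\pi$. So both are vertices and one is big. The open intervals between attachments contain no reflex vertices and have $V\le2\pi$.

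A chain with $k$ vertices has $O(k^2)$ gluing trees that are paths~\cite{DDLO00}, because the tree of the reflection $u\mapsto c-u$ changes only when $c$ is a sum of two vertex coordinates. For a vertex $v$, let $A(v)$ count the ways to choose and glue the attachments with $v$ interior to none of them. A choice that leaves $k$ vertices is counted by at least $k$ of the $A(v)$. Hence the number of gluing trees with a convex belt is
\begin{equation}\label{belt}
O\Bigl(n\sum_v A(v)\Bigr).
\end{equation}

\begin{theorem}
A polygon with $n$ vertices has $O(n^3)$ gluing trees with three leaves.
\end{theorem}
\begin{proof}
A convex belt has one attachment. Given $v$, its big end has $O(1)$ positions and its other end at most $n$, so $A(v)=O(n)$. Apply~\eqref{belt} and Lemma~\ref{Y}.
\end{proof}

\subsection{Four Fold-Point Gluing Trees}

Four fold points use up all the curvature. The resulting gluings correspond to the half-turn factorizations of~\cite{LW}, and, as there, their pieces cannot be extended. The lower bound $\Omega(n^2)$ is in~\cite{DDLO00}.

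\begin{theorem}\label{fourfold}
A polygon with $n$ vertices has $O(n^2)$ gluing trees with four fold points.
\end{theorem}
\begin{proof}
There are no other leaves, and equality holds in~\eqref{curv} away from the leaves. Thus points glued in pairs have opposite turns, while any two corners of a junction have turns with positive sum. Vertices along a path between junctions or leaves are matched in order, so the labels of the junction corners determine the gluing tree.

Call a branch \emph{tight} if its center is the midpoint of an edge. A branch is tight if it contains a vertex or if both its ends are vertices. The center determines the branch, which ends at the first symmetric pair with nonzero turn sum. So there are at most $n$ tight branches.

Group the four branches into two adjacent pairs, occupying intervals $I$ and $J$. Given $I$, there are at most two possibilities for $J$, its \emph{partners}. Either the tree has one junction and $J$ is the complement of $I$, or the gluing continues outward from the ends of $I$ until the first pair with nonzero turn sum.

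Suppose an end of $I$ is neither a vertex nor an end of a tight branch. Then the branch at that end contains no vertex, and the other branch in $I$ has vertices at both ends. That tight branch determines the labels of all three corners belonging to $I$. So the trees in which both $I$ and $J$ have such an end number $O(n^2)$.

In the remaining trees, $I$ and $J$ belong to a family of $O(n^2)$ intervals: those whose ends are vertices or ends of tight branches, and their partners. Let $q(I)$ count the labels possible for the corner that divides $I$ into two branches. Since $2q(I)q(J)\le q(I)^2+q(J)^2$, it suffices to prove $\sum q(I)^2=O(n^2)$.

Write $I=(a,b)$. All but at most two of its labels come from tight first branches. Let $(a,y)$ and $(a,y')$ be two such branches, with $p=y'-y>0$. Composing the reflections of $(y',b)$ and $(y,b)$ shows that $\tau(u)=\tau(u-p)$ for $y'<u<b$. But $\tau(b-p)=-\tau(y')\ne\tau(b)$. Thus the two tight branches determine $b$, and hence $I$. There are at most $n^2$ pairs of tight branches, which proves the claim.
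\end{proof}

\subsection{Upper Bound: Four or More Leaves}

In a gluing with $\lambda\ge4$ leaves, let $-m$ be the least turn at a leaf, and call the branch of such a leaf the \emph{key branch}. Every leaf has curvature at least $\pi-m$.

If $\lambda\ge5$, then $m\ge\pi/5$. If $\lambda=4$, then $m\ge0$, the curvature away from the leaves is at most $4m$, and every leaf has $|\tau|\le3m$. The case $m=0$ requires total curvature $4\pi$, so the chain is an unpruned polygon and Theorem~\ref{fourfold} applies.

Assume from now on that $m>0$, and put $\mu=\min(m,\pi/5)$. The preceding bounds show that every branch, before or after pruning, has
\[
E\le50\mu .
\]
In particular, the key branch is a mirror.

Call a key branch \emph{good} if it has $V\ge\pi/5$ or has a big end. A chain has $O(n\log n)$ good key branches. Those with $V\ge\pi/5$ are counted by Lemma~\ref{log}, since one end is a vertex. Any other ends at the first big vertex to the left or right of its center, so these number at most $2n$.

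\begin{lemma}\label{two}
Fix $x<x'$. There are $O(\log n)$ points $y$ such that, in some gluing with four leaves, $(x,y)$ is the key branch and $(y,x')$ is a branch.
\end{lemma}
\begin{proof}
Thin the key branches to $(x,y_1),(x,y_2),\dots$, with centers $r_j$ of turn $-m_j$. Put $p=y_2-y_1$ and $M=100\max(m_1,m_2)$. Composing the reflections of $(y_1,x')$ and $(y_2,x')$ gives $|\tau(u+p)-\tau(u)|\le M$ for $y_1<u<x'-p$. For $j\ge3$, thinning ensures $y_2<r_j-p$ and $r_j+p<y_j$. Hence
\[
0\le\tau(r_j-p)+\tau(r_j+p)\le-2m_j+2M .
\]
So all $m_j\le M$. Every branch after the first contains $r_1$ and $r_2$, and Lemma~\ref{log} applies.
\end{proof}

\begin{lemma}\label{four}
A chain has $O(n^3\log^2n)$ gluing trees with four leaves.
\end{lemma}
\begin{proof}
By Theorem~\ref{fourfold} we may assume $m>0$.

\smallskip\noindent\textbf{Case 1: no convex belt.}
If the key branch is good, prune it and apply Lemma~\ref{Y}. This gives $O(n^3\log^2n)$ gluings.

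Otherwise fix its center, in at most $n$ ways. Up to reversal, its right end $x$ is the left end of another branch $(x,y)$. Neither end of the key branch is big, so by~\eqref{curv} the other corners of its junction, including $y$, are big. The point $x$ has $O(n)$ positions, in an interval with $V\le\pi/5$. Corollary~\ref{pairs} gives $O(n)$ pairs $x,y$. If the junction has degree $4$, its last corner has at most $n$ positions. If it has degree $3$, Lemma~\ref{root} gives $O(n\log n)$ completions. The total is $O(n^3\log n)$.

\smallskip
For gluings with a convex belt, it suffices by~\eqref{belt} to prove $A(v)=O(n\log n)$. Cut the chain open at $v$. The key leaf is reflex, so it lies in an attachment.

\smallskip\noindent\textbf{Case 2: two attachments.}
They are branches $(a_1,b_1)$ and $(a_2,b_2)$, in this order, and up to reversal the first is the key branch. The point $b_2$ lies in a fixed interval with $V=O(1)$. So the second branch has $O(n)$ choices: directly if $b_2$ is big, and by Corollary~\ref{pairs} if $a_2$ is big.

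Given $v$ and $a_2$, a big end of the key branch has $O(1)$ positions. The key branch contains every reflex vertex of $(v,a_2)$. So the candidates with the same big end contain one another's centers, and their radii agree within a factor $2$. By Lemma~\ref{scale} there are $O(1)$ of them.

\smallskip\noindent\textbf{Case 3: one attachment $(a,b)$.}
Up to reversal $b$ is big, so it has $O(1)$ positions, and $a$ has at most $n$. The attachment consists of a stem, possibly empty, and branches $(x,y)$ and $(y,x')$, where $x'=a+b-x$.

Suppose the stem is empty or $\tau(x)+\tau(x')\ge\pi/2$. As in Lemma~\ref{root}, each pair $a,b$ allows $O(1)$ values of $x$. Lemma~\ref{two} allows $O(\log n)$ values of $y$, giving $O(n\log n)$ choices.

Otherwise $y$ is big, so the key branch $B$ is good. Note that $B$ determines $\mu$. Pruning $B$ turns $(a,b)$ into a single branch, so $B$, $a$, and $b$ determine how the attachment is glued. The attachment carries curvature at least $2(\pi-m)$, so the rest of the chain has $V\le\min(2m,2\pi)\le10\mu$, not counting $a$ and $b$.

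If, after $B$ is pruned, $(a,b)$ contains $400$ vertices with $|\tau|\ge\mu$, apply Lemma~\ref{slide} in the pruned chain. It leaves $O(1)$ values of $a$ for each $B$ and $b$, giving $O(n\log n)$ choices.

If not, then the chain has only $O(1)$ vertices with $|\tau|\ge\mu$ outside $B$. So $y$ is among the first or last $O(1)$ big vertices. Fix $y$ and the side of it on which $B$ lies, and thin the candidates for $B$. Let the shortest have center of turn $-m_1$. The other centers lie outside it, so all but $O(1)$ of them have $|\tau|<m_1$. Lemma~\ref{log} with $M=m_1$ leaves $O(\log n)$ candidates. Choosing $a$ gives $O(n\log n)$ choices once more.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for $\lambda\ge4$, a polygon with $n$ vertices has at most $C^\lambda n^{\lambda-1}\log^{\lambda-2}n$ gluing trees with $\lambda$ leaves. For each fixed $\lambda$, the exponent $\lambda-1$ is best possible.
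\end{theorem}
\begin{proof}
While there are at least five leaves, the key branch has a big center and so is good. Prune it, at the cost of a factor $O(n\log n)$. After $\lambda-4$ steps apply Lemma~\ref{four}. The lower bound is Lemma~\ref{star}.
\end{proof}

We have not been able to remove the logarithms.

\begin{conj}
For fixed $\lambda\ge4$, a polygon with $n$ vertices has $O(n^{\lambda-1})$ gluing trees with $\lambda$ leaves.
\end{conj}

\section{Counting Unfoldings: Cut Trees}\label{unfold}

\subsection{Upper Bound}

\begin{lemma}\label{upper}
A polytope with $n\ge5$ vertices has at most $G_n$ cut trees. At most $(n+1)(n-2)!$ of them lead to convex polygons.
\end{lemma}
\begin{proof}
Every cut tree is a Greg tree. In a convex unfolding, a leaf has angle at most $\pi$ and hence curvature at least $\pi$, as observed in~\cite{DDLO00}, following Shephard~\cite{S}. As $n\ge5$, at most three vertices have this much curvature.

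It remains to count Greg trees whose leaves lie among three given labels. There are $3(n-2)!$ paths. There are $(n-3)!\binom{n-1}2$ three-leaf trees with unlabeled center, and $(n-3)!\binom{n-2}2$ with labeled center. The sum is $(n+1)(n-2)!$.
\end{proof}

We will attain both bounds with one very thin polytope. When its short direction is magnified, the rotations that glue it together approach shears. We first study the limiting surface.

\subsection{Tubes}

Let $N=n-4$. Choose $0=h_0<h_1<\dots<h_{N+1}=1$ so that the gaps $d_i=h_{i+1}-h_i$ are linearly independent over $\mathbb Q$. For $0\le\eta<1/N$ define
\[
c(x)=2-\eta\sum_{i=1}^N\max(h_i-x,0).
\]
This function is positive and concave, and its slope drops by $\eta$ at each of $h_1,\dots,h_N$. Let $c_i$ be the affine function agreeing with $c$ on $[h_i,h_{i+1}]$.

Regard $b\in\mathbb R^{N+2}$ as the piecewise linear function with values $b_i$ at $h_i$, and form the polygon
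\[
R=\{(x,y):0\le x\le1,\ b(x)\le y\le b(x)+c(x)\}.
\]
Glue its bottom to its top over $[h_i,h_{i+1}]$ by the shear $\sigma_i(x,y)=(x,y+c_i(x))$. Fold each vertical side by the half-turn about its midpoint. We call the resulting sphere the \emph{tube} $S(\eta,b)$. It has $n$ labeled vertices:
\begin{itemize}
\item $z$, formed by the left corners, and $p_1$, the midpoint of the left side;
\item $p_2$, formed by the right corners, and $p_3$, the midpoint of the right side;
\item $v_i$, formed by the two corners over $h_i$, for $1\le i\le N$.
\end{itemize}

The gluing maps are affine. So straight segments make sense on a tube, and cutting along a tree through all the vertices gives a disk that develops into the plane. Simplicity and convexity of this unfolding are well defined.

Call a Greg tree on these labels \emph{admissible} if its leaves lie among $p_1,p_2,p_3$. A surface \emph{carries} a Greg tree $T$ if $T$ can be drawn on it, with straight arcs and with each labeled node at its vertex, so that
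\begin{enumerate}
\item the unfolding is a simple polygon; and
\item if $T$ is admissible, all corners of nonleaf nodes are strictly convex.
\end{enumerate}

\begin{lemma}\label{stable}
Assemble a surface from finitely many triangles, glued by orientation-preserving affine maps, with the triangles and maps depending continuously on a parameter. A straight-arc drawing of a tree with a labeled node at each vertex persists under small changes of the parameter. The unlabeled nodes may follow any prescribed continuous motion, and the unfolding varies continuously. In particular, carrying $T$ is an open condition.
\end{lemma}
\begin{proof}
Cover each arc by a finite sequence of charts, each a triangle or a pair of adjacent triangles, and lay these out so that the arc becomes a segment. The layout moves continuously. Take as the new arc the segment joining the new positions of its ends. It still meets no vertex in its interior. Disjoint compact portions of arcs stay disjoint, and arcs at a common node keep distinct directions in the same cyclic order. So we have a drawing of the same embedded tree. The corners of its unfolding are images of the nodes under fixed products of gluing maps, and hence move continuously.
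\end{proof}

The next lemma is what lets one surface serve for all trees.

\begin{lemma}\label{twist}
For all but countably many $\eta$, a tree carried by $S(\eta,b)$ for some $b$ is carried by $S(\eta,b)$ for every $b$.
\end{lemma}
\begin{proof}
The set of $b$ for which the tree is carried is open by Lemma~\ref{stable}. It suffices to show that it is invariant under a dense group of translations.

Adding an affine function to $b$ shears and translates $R$, giving an affinely isomorphic tube. Next, for $0\le i\le N$, let $\beta_i$ vanish on $[0,h_i]$, equal $c_i$ on $[h_{i+1},1]$, and be affine in between. The trapezoids over $[h_i,h_{i+1}]$ defined by $b$ and by $b+\beta_i$ are two fundamental domains for $\sigma_i$ on the strip $[h_i,h_{i+1}]\times\mathbb R$. They therefore glue to the same annulus. To the left of the strip the two polygons agree. To the right they differ by $\sigma_i$, which commutes with the other shears and conjugates one half-turn to the other. Thus $S(\eta,b+\beta_i)$ and $S(\eta,b)$ are affinely isomorphic, with labels preserved.

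Modulo affine functions, represent $b$ by the vector in $\mathbb R^N$ whose $j$th entry is $c(h_j)$ times the change of slope of $b$ at $h_j$. Let $e_1,\dots,e_N$ be the standard basis, and put $e_0=e_{N+1}=0$. Then $\beta_i$ is represented by
\[
\frac{e_i-e_{i+1}}{w_i},\qquad\text{where }w_i=\frac{d_i}{c(h_i)c(h_{i+1})}.
\]
So $\beta_1,\dots,\beta_N$ give a basis, in which $\beta_0$ has coordinates $-w_i/w_0$. By Kronecker's theorem, these $N+1$ vectors generate a dense subgroup whenever $w_0,\dots,w_N$ are linearly independent over $\mathbb Q$.

A nontrivial rational combination of the $w_i$ is a rational function of $\eta$. It is nonzero at $\eta=0$, where $w_i=d_i/4$, so it has finitely many zeros. Hence independence fails for only countably many $\eta$.
\end{proof}

\subsection{Lower Bound: Every Tree Occurs}

\begin{lemma}\label{draw}
For every Greg tree $T$ and all sufficiently small $\eta>0$, some tube $S(\eta,b)$ carries $T$.
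\end{lemma}
\begin{proof}
Let $\Pi$ be the quotient of the plane by the group generated by the half-turns about the points of $\mathbb Z^2$. If $b_0=b_{N+1}=0$, then $S(0,b)$ is $\Pi$, with $z,p_1,p_2,p_3$ at the four classes of $\mathbb Z^2$ modulo $2$, and with $v_i$ marked at $(h_i,b_i)$. The \emph{height} of a point of $\Pi$ is the distance from its first coordinate to $2\mathbb Z$. We draw $T$ on $\Pi$, put each $v_i$ at height $h_i$, and then increase $\eta$.

\smallskip\noindent\textbf{Drawing the core.}
The \emph{core} of $T$ is the smallest subtree containing $z,p_1,p_2,p_3$. Suppress its degree-$2$ nodes other than these four. Five shapes are possible, and each arises by gluing a strictly convex polygon. In the table, ``matched'' sides are glued by a translation, and every other side is folded at its midpoint.
\begin{center}
\begin{tabular}{|l|l|}\hline
Shape & Polygon\\ \hline\hline
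path & square, two opposite sides matched\\
three leaves, fourth label at center & triangle\\
three leaves, fourth label on an arm & square with a roof, walls matched\\
four leaves, one junction & square\\
four leaves, two junctions & regular hexagon, two opposite sides matched\\ \hline
\end{tabular}
\end{center}
Each gluing gives a flat sphere with four cone points of angle $\pi$. Such a sphere is the quotient of the plane by the half-turns about a lattice, and so is affinely equivalent to $\Pi$. The affine automorphisms of $\mathbb Z^2$ permute its classes modulo $2$ arbitrarily, so we can match the four labels. Thus the core can be drawn on $\Pi$ with a convex unfolding $P_0$, strictly convex at the corners of its unsuppressed nonleaf nodes. Put the suppressed nodes back along the straight arcs, in order.

In coordinates $(u_1,u_2)$, choose an integer $k$ such that $\ell=u_2+2ku_1$ is nonconstant on every arc. The rest of $T$ consists of trees rooted at nodes of the core, which we call \emph{cracks}. Draw each crack inside $P_0$, close to one corner of its root, so that $\ell$ increases along all its arcs away from the root, or decreases along all of them. This is possible because any rooted tree can be drawn with its arcs nearly parallel to a given direction.

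\smallskip\noindent\textbf{Fixing the heights.}
For an integer $M$, the map $(u_1,u_2)\mapsto(u_1+2M\ell,\ell)$ has determinant $1$ and is the identity modulo $2$. So it induces an automorphism of $\Pi$ preserving the four labels. For large $M$, the new first coordinate $x=u_1+2M\ell$ is nonconstant on every arc and monotone along every crack. Moreover, a move of size $O(1/M)$ in the direction of any arc brings a node to any desired new height.

Move each $v_i$ in this way to new height $h_i$. First move those at junctions of the core, then the suppressed nodes along the resulting straight arcs, and finally the nodes in cracks. For large $M$, these moves preserve the properties above. Applying the automorphism gives a drawing of $T$ on some $S(0,b^0)$, with no vertical arcs and with $x$-monotone cracks.

By Lemma~\ref{stable}, the drawing persists for $(\eta,b)$ near $(0,b^0)$. Keep each unlabeled node at fixed coordinates in some chart. Every gluing map acts on $x$ as $\pm x$ plus a fixed constant, so the corners of the unfolding keep their $x$-coordinates. Since the slope of $c$ drops by $\eta$ at $h_i$, a neighborhood of $v_i$ is a plane with a wedge removed, the slopes of whose sides differ by $\eta$.

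\smallskip\noindent\textbf{Simplicity.}
Let $e$ be an arc of a crack. Going around a labeled node $v$ of the crack contributes a shear of strength $\eta$ fixing the vertical line through $v$, and such shears add. By induction from the leaves, using monotonicity, the two copies of $e$ in the unfolding are separated at abscissa $x$ by a vertical gap of size
\[
\eta\sum_v|x-x(v)| .
\]
Here $v$ runs over the labeled nodes beyond $e$, including its far end if labeled. The gap is positive except at a leaf.

For a small perturbation, nonadjacent boundary edges can meet only near a point where they met at $\eta=0$. On either side of the vertical line through such a point, the edges are graphs over $x$, in a vertical order inherited from the drawing. Two consecutive edges either are the two copies of an arc, and so are separated by the gap, or leave a common corner with distinct slopes. Thus the order is preserved and there are no new contacts. The boundary is simple, so the developed disk is a simple polygon. If $T$ is not admissible, we are done.

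\smallskip\noindent\textbf{Convexity.}
If $T$ is admissible, it equals its core. The strictly convex corners of $P_0$ stay strictly convex. Let $D$ be the set of indices $i$ for which $v_i$ was suppressed. At each of the two corners of such a $v_i$, define the \emph{bend} to be the change of slope, with positive sign if the corner is convex. The two bends sum to $\eta$. Let $\rho_i(\eta,b)$ be one of them.

Vary only the $b_i$ with $i\in D$. For fixed $\eta$, the $y$-coordinates of all corners are affine in these variables. So the bends $\rho_i$ are affine too, with coefficients continuous in $\eta$. At $\eta=0$ the linear part is invertible. Indeed, changing $b_i$ moves $v_i$ vertically; if all bends remain zero, each arc of the suppressed core remains straight between its fixed ends, so no $v_i$ has moved.

Since $\rho_i(0,b^0)=0$, the equations $\rho_i(\eta,b)=\eta/2$, for $i\in D$, have a solution tending to $b^0$ as $\eta\to0$. For this solution both corners of each such $v_i$ are strictly convex.
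\end{proof}

\begin{theorem}
For every $n\ge5$ there is a polytope $Q$ with $n$ vertices such that every Greg tree on its vertices is the cut tree of an unfolding to a simple polygon, and $(n+1)(n-2)!$ of these trees are cut trees of unfoldings to convex polygons. Both counts are the largest possible.
\end{theorem}
\begin{proof}
There are finitely many Greg trees on $n$ labels. By Lemmas~\ref{twist} and~\ref{draw}, we can fix $\eta>0$ so that $S(\eta,-c/2)$ carries all of them.

Let $Q_\delta$ be the double cover of the convex polygon
\[
\{(x,y):0\le x\le1,\ 0\le y\le\delta c(x)/2\}.
\]
It has $n$ vertices. The three right angles give vertices $p_1,p_2,p_3$ of curvature $\pi$.

Cut $Q_\delta$ along all edges but the bottom one, open it flat, and divide $y$ by $\delta$. The result is the polygon $R$ for $b=-c/2$, with its vertical sides folded as before. If $c_i$ has slope $s$, the corresponding bottom edge is glued to the top edge by a rescaled rotation through $\theta=2\arctan(\delta s/2)$. This map agrees with $\sigma_i$ on the edge, and its linear part satisfies
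\[
\begin{pmatrix}\cos\theta&-\delta\sin\theta\\ \delta^{-1}\sin\theta&\cos\theta\end{pmatrix}
\longrightarrow
\begin{pmatrix}1&0\\ s&1\end{pmatrix}
\qquad(\delta\to0).
\]
So the gluing maps converge to those of $S(\eta,-c/2)$.

By Lemma~\ref{stable}, for small $\delta$ the polytope $Q=Q_\delta$ carries every Greg tree; the rescaling affects neither simplicity nor convexity. For an admissible tree, the unfolding has angle $\pi$ at the leaves and is strictly convex at its other corners, so it is convex. Lemma~\ref{upper} counts the admissible trees and gives optimality.
\end{proof}

The polytope need not be flat. Perturb the polygon so that its three right angles become acute, and then lift its vertices to small generic heights. The upper and lower faces of the convex hull triangulate the polygon in a way that does not depend on the scale of the lift. Lemma~\ref{stable} therefore preserves all the unfoldings, including the convex ones.

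\end{document}
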